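\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\G}{\Gamma}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pt}[2]{\medskip\noindent #1.\ {\em #2}:}

\begin{document}

\title{INTERCONNECTION EFFECTS AND THE W MASS\\
(a symmetry in place of a model)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color reconnection and Bose-Einstein correlations shift the W mass
reconstructed from fully hadronic W$^+$W$^-$ decay by an amount so far
obtained from models. Here they are treated together, in the Wilson-line
description of soft QCD and without a hadronization model. Every four-jet
event has a Lorentz frame in which rotations by $\pi$ permute the jets. If
hadrons are assigned to jets in that frame, the leading non-perturbative
shifts of the two masses are $\delta M_\pm=\Omega\gamma_\pm$. The $\gamma_\pm$
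are the measurable Lorentz factors of the two W's in that frame, and the
unknown $\Omega$ is common to both. This gives a mass estimator in which the
shift cancels, and which can be made insensitive to the separation of the decay
vertices to any fixed order in $\Lambda_{\rm QCD}/\Gamma_{\rm W}$. Its
statistical error is bounded analytically. The result holds at lowest order in
the short-distance coupling. A variable is also given that responds to color
reconnection but vanishes in pion reshuffling and reweighting models.
\end{abstract}

\section{Introduction}

In 1998, Khoze and Sj\"ostrand wrote: ``It would be extremely valuable to
establish a model-independent correlation between the shift in $M_{\rm W}$ and
measurable quantities in the final-state distributions.''\cite{KS} They added
that no convincing one had been found. A year later, Kittel \cite{Kittel}
concluded that more sensitive variables were needed, and that color
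reconnection and Bose-Einstein (BE) correlations had to be treated together,
since their effects may cancel. He proposed to get there by tuning models on
the Z and carrying them over to W pairs.

I show that, for the leading non-perturbative shift, such a correlation
exists. It covers both effects at once and needs no tuning. Consider
$\mathrm{W}^+\to q_1\bar q_2$, $\mathrm{W}^-\to q_3\bar q_4$, with jet momenta
$p_i$ and $s_{ij}=2p_i\cdot p_j$. With the jet boundaries of Sect.~2.2 and the
assumptions of Sect.~2.3, the two reconstructed masses are shifted in the ratio
\begin{equation}
\frac{\delta M_+}{\delta M_-}=
\frac{\sqrt{s_{13}s_{14}}+\sqrt{s_{23}s_{24}}}
     {\sqrt{s_{13}s_{23}}+\sqrt{s_{14}s_{24}}}\ .
\label{ratio}
\end{equation}
The difference $\delta M_+-\delta M_-$ can be measured, because the true mass
drops out of it. Equation~(\ref{ratio}) then gives the shifts themselves.

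\section{The mass shift}
\subsection{What is known}

\pt{1}{The models}
Reconnection in W pairs was first considered in \cite{GPZ}. Its effect on the
mass was estimated in \cite{SK}, and that of BE correlations in \cite{LS}. The
perturbative part is a few MeV, but not even the sign of the non-perturbative
part is known.\cite{SK} At 240~GeV, the models compared in \cite{CS} give
shifts from about $-70$ to $+400$~MeV. A recent review still lists the effect
as one to be estimated with event generators.\cite{Price}

\pt{2}{The data}
The LEP combination disfavors the absence of reconnection at 99.5\%
CL.\cite{LEP} Momentum cuts and cones reduce the shift, and the dependence of
the mass on these cuts constrains the reconnection probability.\cite{cuts} A
model is needed to turn this constraint into a mass correction.

\pt{3}{Reference samples}
Two-particle densities can be compared with those in semileptonic
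events.\cite{CDK,Kittel} This tests the independence of the two decays, but
does not give the mass shift. A common fit of WW and ZZ events has been
proposed to reduce shared uncertainties.\cite{Azzurri}

\pt{4}{General results}
Interconnection cancels in the inclusive cross section.\cite{FKM} Linear power
corrections are absent from suitably inclusive observables.\cite{Caola} For
two-jet event shapes they are matrix elements of Wilson lines,\cite{KorSt}
related to one another by boost invariance along the jet axis.\cite{LeeSt}

\medskip\noindent
The argument of \cite{LeeSt} is the closest in spirit to the present one. Four
jets leave no continuous symmetry, but a discrete one turns out to be enough.

\subsection{The symmetric frame}

Take four light-like, non-collinear momenta $p_i$ and define
\begin{equation}
a=\sqrt{s_{12}s_{34}}\ ,\quad b=\sqrt{s_{13}s_{24}}\ ,\quad
c=\sqrt{s_{14}s_{23}}\ ,\quad
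E_i^2=\frac{a+b+c}{8abc}\prod_{j\ne i}s_{ij}\ .
\label{Ei}
\end{equation}
The vectors $n_i=p_i/E_i$ do not change when any $p_j$ is rescaled. By
substitution, $n_1\cdot n_2=n_3\cdot n_4=4a/(a+b+c)$. The same holds for the
pairs (13),(24) with $b$ in the numerator, and for (14),(23) with $c$.
Consequently, the four vectors
\[
n_1+n_2+n_3+n_4\ ,\quad n_1-n_2+n_3-n_4\ ,\quad
n_1-n_2-n_3+n_4\ ,\quad n_1+n_2-n_3-n_4
\]
are mutually orthogonal, and the first is time-like with square 16. Take the
$t,x,y,z$ axes along them, completing the basis if one of them vanishes. Then
\begin{equation}
\begin{aligned}
n_1&=(1;\ \xi_x,\ \xi_y,\ \xi_z)\ , &\qquad n_2&=(1;-\xi_x,-\xi_y,\ \xi_z)\ ,\\
n_3&=(1;\ \xi_x,-\xi_y,-\xi_z)\ , & n_4&=(1;-\xi_x,\ \xi_y,-\xi_z)\ .
\end{aligned}
\label{frame}
\end{equation}
The unit vector $\vec\xi$ depends only on $a:b:c$. In particular,
$\xi_z^2=(b+c-a)/(a+b+c)$.

I call this the {\em symmetric frame}. The rotation $R_z$ by $\pi$ about the
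$z$ axis exchanges the directions $1\leftrightarrow2$ and $3\leftrightarrow4$.
The rotation $R_x$ exchanges $1\leftrightarrow3$ and $2\leftrightarrow4$. This
symmetry of four points on a sphere is classical, and is a standard tool in
conformal field theory.\cite{CFT}

The jet energies in this frame are the $E_i$, and they are {\em not} equal.
The four-velocities $v_\pm$ of the two W's have components
\begin{equation}
v_\pm^0=\gamma_\pm\ ,\quad v_\pm^z=\pm\xi_z\gamma_\pm\ ,\qquad
\gamma_+=\frac{E_1+E_2}{\sqrt{s_{12}}}\ ,\quad
\gamma_-=\frac{E_3+E_4}{\sqrt{s_{34}}}\ .
\label{gamma}
\end{equation}
By Eq.~(\ref{Ei}), $\gamma_+/\gamma_-$ is the right-hand side of
Eq.~(\ref{ratio}).

Now assign each hadron, of momentum $k$, to the jet with the smallest
$k\cdot n_i$. This is the nearest jet in angle in the symmetric frame, and is
an $N$-jettiness partition \cite{STW} with a special normalization of the
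axes. $M_+$ is the invariant mass of all hadrons in jets 1 and 2, and $M_-$
that of all hadrons in jets 3 and 4. The $p_i$ can come from a preliminary
clustering, since an error of hadronic size in them moves the boundaries only
by an angle of order $\Lambda_{\rm QCD}/m_{\rm W}$.

\subsection{The line shape}

Let $m$ and $\G$ be the W mass and width, and $\Lambda$ a hadronic momentum
scale.

\pt{1}{Assumptions}

a) The process is treated in the double-pole approximation \cite{pole} at
leading power in $1/m$. The energy is well above threshold, the jets are well
separated and correctly paired, and the $\gamma_\pm$ are bounded.

b) Soft fields couple to each jet through a light-like Wilson line, as in the
usual theory of power corrections.\cite{KorSt,LeeSt} The short-distance
process is taken at lowest order in $\alpha_s$, so there are four lines.

c) The soft dynamics has scale $\Lambda\ll\G$. Precisely, in the symmetric
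frame the derivatives of order $r$ of the function $H$ of Eq.~(\ref{L}) are
bounded by a constant times $\Lambda^r$, up to the order used.

\medskip\noindent
Nothing is assumed about strings, clusters, reconnection probabilities or the
shape of the pion source.

\pt{2}{The amplitude}
The decays take place at $x_\pm=v_\pm\tau_\pm$. A color-singlet pair created
at $x$ is represented by the color matrix
$V(x;n,n')=Y_n^\dagger(x)Y_{n'}(x)/\sqrt3$, where
$Y_n^\dagger(x)=\mathrm{P}\exp[ig\int_0^\infty\rd s\,n\cdot A(x+sn)]$. The soft
final state is
\begin{equation}
|S(x_+,x_-)\ran=\mathrm{T}\,[V(x_+;n_1,n_2)\otimes V(x_-;n_3,n_4)]\,|0\ran\ .
\end{equation}
Its open color indices are summed in scalar products. Both pairs act on the
same gauge field, so color exchange is included to all orders. The final
hadron states are Bose symmetric, so BE correlations of all orders are
included as well, within and between the W's.

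Let $p$ be the momentum of a jet pair and $\omega=\sqrt{p^2}-m$. If the W also
carries a soft momentum $k$, its propagator is proportional to
\[
\frac{i}{\omega+v\cdot k+i\G/2}
=\int_0^\infty\rd\tau\ e^{(i\omega-\G/2)\tau}\,e^{ik\cdot v\tau}\ .
\]
The amplitude for a soft state $X$ is therefore the integral of
$\lan X|S(x_+,x_-)\ran$ over $\tau_\pm$, with one factor
$e^{(i\omega_\pm-\G/2)\tau_\pm}$ for each W.

What is measured is $\mu_\pm=M_\pm-m=\omega_\pm+v_\pm\cdot k_\pm$, where
$k_\pm$ is the part of the momentum of $X$ assigned to W$^\pm$. Changing
variables from $\omega_\pm$ to $\mu_\pm$ replaces $|S\ran$ by
\begin{equation}
|\Psi\ran=e^{-i(\hat k_+\cdot x_++\hat k_-\cdot x_-)}\,|S(x_+,x_-)\ran\ ,
\end{equation}
where $\hat k_\pm$ are the corresponding operators. Their sum is the total
soft momentum, which generates translations. So $\Psi$ depends only on the
separation $d=v_+\tau_+-v_-\tau_-$. Squaring and summing over $X$ gives the
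mass distribution at fixed production and decay angles,
\begin{equation}
\begin{gathered}
L(\mu_+,\mu_-)=\int_0^\infty\prod_{\sigma=\pm}
\Big[\frac{\G}{2\pi}\,\rd\tau_\sigma\,\rd\tau'_\sigma\,
e^{i\mu_\sigma(\tau_\sigma-\tau'_\sigma)-\G(\tau_\sigma+\tau'_\sigma)/2}\Big]
H(d,d')\ ,\\
H(d,d')=\lan\Psi(d')|\Psi(d)\ran\ .
\end{gathered}
\label{L}
\end{equation}
For $H=1$ this is $B(\mu_+)B(\mu_-)$, with
$B(\mu)=(\G/2\pi)/(\mu^2+\G^2/4)$.

As a check, let the W's fragment independently. Then
$H=\lan e^{-iQ\cdot(d-d')}\ran$, where $Q$ is the net momentum misassigned to
the W$^+$, and $L=\lan B(\mu_+-v_+\cdot Q)B(\mu_-+v_-\cdot Q)\ran$, as it
should be. Assumption c) then says that the moments of $Q$ are of hadronic
size.

\pt{3}{The symmetry}
By its definition, $H(d,d')^*=H(d',d)$. The Wilson lines describe unitary
evolution, so $H(d,d)=1$. This normalizes $L$ and is the cancellation of
\cite{FKM}. In addition,
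\begin{equation}
H(d,d')=H(-R_xd,-R_xd')=H(R_zd,R_zd')\ .
\label{sym}
\end{equation}

For the first equality, apply the unitary operator of the rotation $R_x$. It
turns $V(x_+;n_1,n_2)$ into $V(R_xx_+;n_3,n_4)$, and $V(x_-;n_3,n_4)$ into
$V(R_xx_-;n_1,n_2)$. It also exchanges the regions assigned to the two W's.
Up to a relabeling of the color indices, the result is the state $\Psi$ with
the W$^+$ decaying at $R_xx_-$ and the W$^-$ at $R_xx_+$. This is
$\Psi(-R_xd)$, and scalar products are preserved.

For the second, apply $R_z$. It preserves the region of each W and turns each
$V(x;n,n')$ into $V(R_zx;n',n)$. Then apply charge conjugation,
$A\to-A^{\rm T}$. It leaves all momenta alone and sends $Y_n^\dagger$ to
$Y_n^{\rm T}$, hence $V(x;n',n)$ to $V(x;n,n')^{\rm T}$. The result is
$\Psi(R_zd)$, again up to a relabeling of the color indices.

\pt{4}{The shift}
Hermiticity and $H(d,d)=1$ fix the form of the first-order term,
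\begin{equation}
H(d,d')=1-iq\cdot(d-d')+\dots\ ,
\label{first}
\end{equation}
with $q$ a real four-vector of order $\Lambda$. In Eq.~(\ref{L}), this term
shifts the masses by $\delta M_+=v_+\cdot q$ and $\delta M_-=-v_-\cdot q$.

Equation~(\ref{sym}) requires $q=R_zq$, so that $q^x=q^y=0$. It also requires
$q=-R_xq$, so that $q^0=0$. Only $q^z$ is left. With Eq.~(\ref{gamma}) and
$\Omega=-\xi_zq^z$, this proves the main result:

\medskip\noindent
{\em Under assumptions a)--c), particle misassignment, color reconnection and
BE correlations together shift the two masses, at first order in $\Lambda$, by}
\begin{equation}
\delta M_\pm=\Omega(a:b:c)\ \gamma_\pm\ .
\label{main}
\end{equation}

\noindent
$\Omega$ depends on $a:b:c$ alone, because $H$ is built from the vectors
(\ref{frame}) only, and parity makes the handedness of the axes irrelevant. It
does not depend on the collision energy, or on the mass, width and
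polarization of the bosons. It is therefore the same function for ZZ decay
into light quarks. It vanishes for $a=b+c$, where $\xi_z=0$.

For $\xi_z\ne0$, nothing more follows from the properties used. Multiplying
$H$ by $e^{-iq'\cdot(d-d')}$, with $q'$ of order $\Lambda$ along the $z$ axis,
preserves all of them and changes $\Omega$ at will.

\pt{5}{Gluon radiation}
The three properties of $H$ survive an average over additional partons, if
their distribution is invariant under the two operations of item~3. This is so
for eikonal radiation from each W, with a cutoff that respects the symmetry.
Equation~(\ref{main}) then still applies whenever the averaged $H$ satisfies
c). Gluons hard enough to cause recoil break the symmetry, however, and
misassigned or exchanged gluons with energy $\gtrsim\G$ violate c).

{\em Such gluons give a perturbative shift, to be calculated as in any other
method. They also give corrections of order $\alpha_s\Lambda$, which need not
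obey Eq.~(\ref{main}) and which I have not calculated.}

\section{The W mass}
\subsection{The finite lifetime}

The terms omitted in Eq.~(\ref{first}) describe the fluctuations of the
transferred momentum and its dependence on the vertex separation. Since
$\Lambda/\G$ is not very small, one would like to remove them. This can be
done without knowing them.

Take $\G$ as known, choose a trial mass $m_0$ with
$\Delta m=m-m_0=O(\Lambda)$, and write
\begin{equation}
M_\pm-m_0=\frac{\G}{2}\tan\frac{\vartheta_\pm}{2}\ ,\qquad
-\pi<\vartheta_\pm<\pi\ .
\end{equation}
For an integer $N\ge1$, define for each event
\begin{equation}
T_\pm=\frac{\G}{2}\sum_{|j|+|l|\le N}(-1)^{j+l+1}\,j\,
\sin(j\vartheta_\pm+l\vartheta_\mp)\ .
\label{T}
\end{equation}
For $N=1$ this is $\G\sin\vartheta_\pm$, the linearized maximum-likelihood fit
to a Breit-Wigner peak. For $N=2$ it is
$\G(\sin\vartheta_\pm-2\sin2\vartheta_\pm-2\sin\vartheta_\pm\cos\vartheta_\mp)$.

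\medskip\noindent
{\em At fixed production and decay angles, and for every fixed $N$,}
\begin{equation}
\lan T_\pm\ran=\Delta m+\Omega\gamma_\pm+O(\Lambda^{N+1}/\G^N)\ .
\label{meanT}
\end{equation}

\pt{1}{The expansion}
Measuring the masses from $m_0$ multiplies $H$ in Eq.~(\ref{L}) by
$\exp[-i\Delta m\sum_\sigma(\tau_\sigma-\tau'_\sigma)]$. Expand this product
to order $N$ in the four proper times, and use
\[
\int_0^\infty\rd\tau\,\tau^r e^{[i(M-m_0)-\G/2]\tau}=r!\,\zeta^{r+1}\ ,\qquad
\zeta=\frac{1}{\G/2-i(M-m_0)}=\frac{1+e^{i\vartheta}}{\G}\ .
\]
Since $B(M-m_0)\,\rd M=\rd\vartheta/2\pi$, the Taylor polynomial gives a
density $f\,\rd\vartheta_+\rd\vartheta_-/(2\pi)^2$ with
\begin{equation}
f=1+\frac2\G\sum_{\sigma=\pm}(\Delta m+\Omega\gamma_\sigma)\sin\vartheta_\sigma
+\sum_{r=2}^N f_r\ .
\end{equation}
Here $f_r$ is a homogeneous polynomial of degree $r$ in
$\zeta_+,\zeta_+^*,\zeta_-,\zeta_-^*$, with unknown coefficients.

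\pt{2}{The projection}
The function $f$ contains only harmonics $e^{i(j\vartheta_++l\vartheta_-)}$
with $|j|+|l|\le N$. The uniform average of such a harmonic times $T_+$ is
$-(\G/2)\,ij\,(-1)^{j+l}$. This is $-\G/2$ times its derivative with respect to
$\vartheta_+$ at $(\pi,\pi)$, and likewise for $T_-$. Hence
\[
\int\frac{\rd\vartheta_+\rd\vartheta_-}{(2\pi)^2}\,T_\pm f
=-\frac\G2\,\frac{\partial f}{\partial\vartheta_\pm}(\pi,\pi)\ .
\]
Every $\zeta$ vanishes at this point, so each $f_r$ has at least a double zero
there and drops out. What remains is $\Delta m+\Omega\gamma_\pm$. Physically,
$T_\pm$ extrapolates to far off-shell W's, which decay at the same point.

\pt{3}{The remainder}
By c), the Taylor remainder is at most a constant times
$(\Lambda\Sigma)^{N+1}$, where $\Sigma$ is the sum of the four proper times.
The function $e^{i\vartheta}=\G\zeta-1$ is the Fourier transform of
$\G e^{-\G t/2}\theta(t)-\delta(t)$, a measure of total variation 3. So each
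harmonic in Eq.~(\ref{T}) is the transform of a measure $\lambda(t_+,t_-)$ of
total variation at most $3^N$. Integration over the masses sets
$\tau'_\pm=\tau_\pm+t_\pm$. The remainder therefore changes the mean of the
harmonic by at most
\[
\mathrm{const}\cdot\G^2\int\rd|\lambda|
\int_{\tau_\pm,\tau'_\pm\ge0}\rd\tau_+\rd\tau_-\,
e^{-\G\Sigma/2}(\Lambda\Sigma)^{N+1}=O\big((\Lambda/\G)^{N+1}\big)\ ,
\]
because $\Sigma\ge\tau_++\tau_-$. The factor $\G$ in Eq.~(\ref{T}) completes
the proof of Eq.~(\ref{meanT}).

\subsection{The estimator}

Give the two masses of an event the weights
\begin{equation}
w_\pm=\frac{\gamma_\mp(\gamma_\mp-\gamma_\pm)}{\gamma_+^2+\gamma_-^2}\ .
\end{equation}
They satisfy
\[
w_+\gamma_++w_-\gamma_-=0\ ,\qquad
w_++w_-=w_+^2+w_-^2=h\equiv
\frac{(\gamma_+-\gamma_-)^2}{\gamma_+^2+\gamma_-^2}\ .
\]
By Eq.~(\ref{meanT}), the mean of $w_+T_++w_-T_-$ is $h\,\Delta m$ plus the
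remainder, for every jet configuration. Therefore:

\medskip\noindent
{\em Under assumptions a)--c), whatever the soft dynamics, the estimator}
\begin{equation}
\hat m=m_0+\frac{\sum_{\rm events}(w_+T_++w_-T_-)}{\sum_{\rm events}h}
\label{est}
\end{equation}
{\em has a bias $O(\Lambda^{N+1}/\G^N)$, instead of $O(\Lambda)$.}

\medskip
Since $\Omega$ is arbitrary, no other ratio $w_+/w_-$ achieves this for a
given configuration with $\xi_z\ne0$. The $\gamma_\pm$ are unchanged under
$1\leftrightarrow2$ or $3\leftrightarrow4$, and Eq.~(\ref{est}) is symmetric
in the two W's. So neither quark tagging nor the W charge is needed.

The same events also measure the soft dynamics without knowledge of $m$. To
the same accuracy,
\begin{equation}
\lan T_+-T_-\ran=(\gamma_+-\gamma_-)\,\Omega(a:b:c)\ .
\label{Om}
\end{equation}

\subsection{The statistical error}

At lowest order the $\vartheta_\pm$ are uniform and independent. Then
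$\lan T_+T_-\ran\propto\sum jl=0$ and $\lan T_\pm^2\ran=(\G^2/4)\sum j^2$, with
the sums as in Eq.~(\ref{T}). For $n$ events, this gives
\begin{equation}
\mathrm{Var}(\hat m)=\frac{N(N+1)(N^2+N+1)}{12}\,
\frac{\G^2}{n\lan h\ran}\ .
\label{var}
\end{equation}
For the ordinary average of the two masses, $\lan h\ran$ is replaced by 2. It
remains to show that $\lan h\ran$ is not too small.

\pt{1}{Finite energy}
Let $\beta$ be the relative velocity of the W's, $\theta_\pm$ their helicity
decay angles and $\phi$ the angle between the decay planes. Up to a common
factor,
\[
s_{ij}=1+\epsilon_i\beta\cos\theta_++\epsilon_j\beta\cos\theta_-
+\epsilon_i\epsilon_j\chi\qquad(i=1,2;\ j=3,4)\ ,
\]
with $\epsilon_{1,3}=1$, $\epsilon_{2,4}=-1$ and
$\chi=\cos\theta_+\cos\theta_--\sqrt{1-\beta^2}\sin\theta_+\sin\theta_-\cos\phi$.
Call the numerator and denominator in Eq.~(\ref{ratio}) $g_+$ and $g_-$. Then
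\[
g_\pm^2=2(1-\chi^2\pm u)+2D\ ,\qquad
u=\beta^2(\cos^2\theta_+-\cos^2\theta_-)\ ,\quad
D=\sqrt{s_{13}s_{14}s_{23}s_{24}}\ .
\]
The inequality between arithmetic and geometric means gives
$D\le1-\chi^2-|u|$, and so $g_\pm\le2$. Hence
\begin{equation}
h=\frac{(4u)^2}{(g_++g_-)^2(g_+^2+g_-^2)}\ \ge\ \frac{u^2}{8}\ .
\end{equation}
For isotropic decays $\lan u^2\ran=8\beta^4/45$, so that
$\lan h\ran\ge\beta^4/45$.

At 240~GeV, $\beta^4=0.84$. A future circular collider would produce of order
$10^8$ W pairs.\cite{CS} For $n=5\cdot10^7$ and $\G=2.085$~GeV,
Eq.~(\ref{var}) gives a statistical error below 1.6~MeV for $N=1$ and below
4.1~MeV for $N=2$.

\pt{2}{High energy}
For $\beta\to1$, the $s_{ij}$ factorize and
$\gamma_+/\gamma_-\to\sin\theta_-/\sin\theta_+$. For isotropic decays,
integration over one angle leaves
\[
\lan h\ran=1-\pi\int_0^{\pi/2}\rd\theta\,\sin^2\theta
\Big(1-\frac{\sin\theta}{\sqrt{1+\sin^2\theta}}\Big)
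=1-\frac{\pi(\pi-2)}{4}=0.103\ .
\]
In this limit, the error is 4.4 times that of the ordinary average.

\medskip\noindent
{\em These are statistical errors for isotropic decays, an ideal detector and
no cuts. They show that the cancellation is affordable. They are not a
forecast of the total error.}

\section{Color reconnection versus Bose-Einstein correlations}

The function $\Omega$ contains both effects. For the study of reconnection
itself, one wants a variable to which BE correlations alone cannot contribute.
The multiplicity shift and the two-particle densities discussed in
\cite{Kittel} do not have this property.

A reconnected string joins a quark to an antiquark,\cite{GPZ,SK} so it depends
on which jet is which. Compare events with the same four jet momenta, but with
the quark and antiquark of the W$^-$ interchanged. For any function $O$ of the
soft pions, define
\begin{equation}
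A[O]=\lan O\ran_{q_3\bar q_4}-\lan O\ran_{\bar q_3q_4}\ .
\end{equation}

\pt{1}{BE correlations alone}
Suppose the W's fragment independently. Let their hadrons then be reshuffled
or reweighted, by any procedure that uses only hadron momenta, production
points and the identity of the pions. Then, {\em in the isospin limit,
$A[O]=0$ for strongly produced pions.}

To see this, apply $G$-parity to the W$^-$ system before the two are combined.
Wilson lines are isoscalar, so $G$ acts on $V$ as charge conjugation does and
interchanges quark and antiquark. It preserves all momenta and positions, and
maps each pion to itself up to a sign. The input of the procedure thus has the
same distribution in both samples, and so has its output. The strength, shape
and order of the correlations play no role.

\pt{2}{Reconnection}
Take the simplest string picture, in which a string of squared mass $s$ yields
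$\mathrm{const}+\nu\ln s$ pions and reconnection has a fixed probability $P$.
The new strings are (14)(23) in the first sample and (13)(24) in the second.
For the pion multiplicity,
\begin{equation}
A[n_\pi]=\nu P\,\ln\frac{s_{14}s_{23}}{s_{13}s_{24}}\ .
\end{equation}

\medskip\noindent
So a non-zero $A$ excludes the whole class of item~1, without a semileptonic
reference sample. It does require a statistical quark tag, for instance from
charm. Kaon symmetrization, and interference between amplitudes with different
pion numbers from each W, lie outside that class.

\section{Conclusions}

With respect to the W mass, the leading non-perturbative shift can be removed
without understanding its origin. In the symmetric frame, the mean momentum
transferred between the two W's has only one component, and the two masses of
an event suffice to eliminate it. The effects of the vertex separation can be
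removed order by order, at a known statistical cost.

With respect to the dynamics, Eq.~(\ref{Om}) measures a function of two
variables that is the same at all energies, and the asymmetry $A$ separates
reconnection from pion reshuffling and reweighting.

The mass results rest on assumptions a)--c). I have not shown that the
remaining systematic error reaches the MeV level, and have made no test on
simulated or real events. I suggest the following steps:

1. Calculate the corrections of order $\alpha_s\Lambda$ to Eq.~(\ref{main}).

2. Apply Eq.~(\ref{est}) to the existing models, with showers, jet pairing and
detector resolution included.

3. Compare $\Omega$ in WW and ZZ events at equal $a:b:c$, and check that
Eq.~(\ref{est}) returns the known Z mass.

4. Extract the W mass, and check that it depends neither on $a:b:c$ nor on $N$.

The jet boundaries are essential in all of these steps. Boundaries drawn in
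the laboratory frame do not respect the symmetry, and Eq.~(\ref{ratio}) need
not hold for them.

\end{document}
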